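\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\title{On optimal volume bounds for pluricanonical birationality of 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand\OO{{\mathcal{O}}}
\newcommand\CC{{\mathcal{C}}}
\newcommand\eps{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
For every $m\geq 5$ we give an explicit number $v_m$, asymptotic to $500/(9m^3)$, such that $\varphi_m$ is birational for all projective 3-folds $V$ with $\vol(V)>v_m$. The values $v_5=4/3$, $v_7=1/3$, $v_8=27/140$ and $v_{10}=1/12$ are optimal. This improves the conditions $\vol(V)>12^3$ of M.~Chen and $\vol(V)\geq 86$ of Chen--Ding.
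\end{abstract}
\maketitle

\section{\bf Introduction}

All varieties are defined over ${\mathbb C}$. Given a nonsingular projective 3-fold $V$ of general type, one would like to know how large $\vol(V)$ must be in order that the pluricanonical map $\varphi_m$ be birational onto its image. For $m\leq 4$ no bound suffices, as one sees by multiplying a surface with $(K^2,p_g)=(1,2)$ by a curve of large genus.

Building on Hacon--McKernan \cite{HM} and Takayama \cite{Tak}, Todorov \cite{To} showed that $\vol(V)>4355^3$ suffices for all $m\geq5$. The constant was lowered to $2\cdot 1917^3$ by Di Biagio \cite{DB} and to $12^3$ by Chen \cite[Theorem 1.1]{Ch}. Recently Chen--Ding \cite{CD} obtained the condition $\vol(V)\geq 86$ and asked for the optimal one. In this note we study that question for each $m\geq 5$.
\medskip

\noindent{\bf Notation.} If $5\mid m$, set $d_m:=\frac25m$. Otherwise set $d_m:=\frac25(m+\frac1j)$, where $j\in\{1,2,3,4\}$ is determined by $5\mid mj+1$. Define
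$$v_m:=\frac{8}{d_m(m-d_m)(m-d_m-2)}.$$
Since $0\leq d_{m+1}-d_m<1$, the sequence $v_m$ is decreasing. It begins as follows.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc}
m&5&6&7&8&9&10&11&12\\ \hline
d_m&2&\frac52&3&\frac{10}3&4&4&\frac92&5\\
v_m&\frac43&\frac{64}{105}&\frac13&\frac{27}{140}&\frac2{15}&\frac1{12}&\frac{64}{1053}&\frac8{175}
\end{array}$$

\begin{thm}\label{m1} Let $m\geq 5$ and let $V$ be a nonsingular projective 3-fold with $\vol(V)>v_m$. Then $\varphi_l$ is birational for all $l\geq m$.
\end{thm}

\begin{thm}\label{m2} For $m=5,7,8,10$ there is a nonsingular projective 3-fold of volume $v_m$ whose $\varphi_m$ is not birational. For $m=6$ there is one of volume $8/15$.
\end{thm}

\noindent{\bf Remark.} Thus Theorem \ref{m1} is optimal for $m=5,7,8,10$. We do not determine the optimal bound for the other values of $m$. For $m=6$ it lies between $56/105$ and $64/105$.
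\medskip

The proof has three parts. We first cut down non-klt centres, as in Ein--Lazarsfeld \cite{EL}, Angehrn--Siu \cite{AS}, Kawamata \cite{Ka1} and Helmke \cite{He}, and find a genus $2$ curve on which $\varphi_m$ is not birational. Next we show that, along such a curve, the ratio of expected vanishing order to log discrepancy is maximized by a surface. Finally we bound the Okounkov body attached to that surface and a suitable curve on it.

Expected vanishing orders and bases adapted to two filtrations come from K-stability \cite{BJ,AZ}, and the interpolation of valuations in Proposition \ref{P2} is that of Xu--Zhuang \cite{XZ}. The use of convexity of fixed parts to estimate volumes comes from work on Fujita's conjecture; see Ye--Zhu \cite{YZ}. Lemma \ref{curve} is modelled on the inequality for canonical degrees of curves in Chen--Zuo \cite{CZ}. Its correction term $1/r$ is the origin of the numbers $d_m$.
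\medskip

We use the following symbols:
\begin{itemize}
\item ``$\sim_{\bQ}$'' and ``$\equiv$'' stand for $\bQ$-linear and numerical equivalence;
\item $A(v)$ is the log discrepancy of a valuation $v$;
\item $P(D)$ is the positive part of the Zariski decomposition of a divisor $D$ on a surface.
\end{itemize}
For singularities of pairs, adjunction and its inversion, the connectedness theorem and Kawamata--Viehweg vanishing, see \cite{KM}.

\section{\bf Proof of the main statements}

Fix $m\geq5$, write $d=d_m$, and put
$$(\omega_1,\omega_2,\omega_3):=\Big(\frac{m-d}2-1,\ \frac{m-d}2,\ d\Big),\quad \theta:=\sqrt[3]{\omega_1\omega_2\omega_3},\quad t_0:=\frac1{m-1}.$$
Then $\sum\omega_i=m-1$ and $v_m=2/\theta^3$. The product $\omega_1\omega_2\omega_3$ decreases as $d$ increases from $2m/5$. Hence
\begin{equation}\label{theta}
\tfrac87<\theta<\tfrac{m-1}3,\qquad \theta^3\leq 0.036m^3-0.12m^2.
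\end{equation}

Let $X$ be a minimal model of $V$, with $\bQ$-factorial terminal singularities, and let $K=K_X$. {\em Until Theorem \ref{m1} is proved, we assume that $K^3>v_m$ and that $\varphi_m$ is not birational.} Since $v_m$ decreases, it suffices to reach a contradiction.

Let $\Bbbk_0$ be a countable algebraically closed field of definition of $X$. A closed point of $X$ is {\em generic} if it lies on no proper $\Bbbk_0$-subvariety. Such a point is outside the augmented base locus of every big $\bQ$-divisor, and every subvariety through it is of general type. Two distinct smooth points $x,y$ are {\em separated} if $H^0(mK)\to{\mathbb C}_x\oplus{\mathbb C}_y$ is onto. For generic points it is enough that some section vanish at exactly one of them. Let $\CC$ be the set of irreducible curves which pass through a generic point and contain unseparated pairs outside any given countable subset.

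Let $R_k=H^0(X,kK)$, with $k$ sufficiently divisible. A decreasing multiplicative family of ideals $\mathfrak a_t$ defines an {\em order function} $o(s)=\sup\{t: s\in\mathfrak a_t\}$ on $R_k$; those used below are all $O(k)$. Let $|o|_k$ be the maximum of $\sum o(s_i)$ over all bases of $R_k$. It is attained by any basis adapted to the filtration. Put
$$S(o):=\frac43\lim_{k\to\infty}\frac{|o|_k}{k\dim R_k}.$$
This is $4/3$ times the expected vanishing order of \cite{BJ}. Write $S(F)=S(\ord_F)$ for a surface $F$. For a subvariety $Z$, put
$$\gamma(Z):=\sup S(v)/A(v),$$
where $v$ runs over the divisorial valuations whose centre contains $Z$. In particular $\gamma(F)=S(F)$.

Let $w_i$ be monomial valuations at distinct smooth points, with weights $(a_i,b_i,c_i)$. The sections with $\min w_i\geq kt$ have volume at least $K^3-t^3\sum(a_ib_ic_i)^{-1}$. Integration gives
\begin{equation}\label{count}
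S(\min w_i)^3\geq K^3\Big/\sum(a_ib_ic_i)^{-1}.
\end{equation}

We shall also use an elementary fact. Let $\Omega\subset{\mathbb R}^3_{\geq0}$ be a convex body containing $0$, and let $q$ be $4/3$ times its barycentre. Then
\begin{equation}\label{bary}
q\in\Omega,\qquad 3q_i\geq\max_\Omega x_i,\qquad 12\vol(\Omega)\leq 54q_1q_2q_3.
\end{equation}
The first two assertions follow from Minkowski's theorem that $q-p/3\in\Omega$ for every $p\in\Omega$. The third holds because, among subsets of the orthant with given volume, a sublevel set of $\sum x_i/q_i$ minimizes the integral of this function.

Our first lemma explains the factor $4/3$.

\begin{lem}\label{bal} Let $o$ be defined by ideals with finite cosupport, let $0<T<S(o)$, and let $\Lambda$ be a finite set of positive numbers. There is a divisor $D=\frac1k\operatorname{div}(s)$, with $s\in R_k$ and $o(s)\geq kT$, such that $\gamma(Z)\geq1/\lambda$ whenever $\lambda\in\Lambda$ and $Z\subset\Nklt(X,\lambda D)$ is a curve or a surface.
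\end{lem}
\begin{proof} Let $v$ be a divisorial valuation. Suppose $a,b\geq 0$ and $a\,o(s)-b\,v(s)\leq ck$ for all $k$ and all $0\neq s\in R_k$. We claim that $aS(o)-bS(v)\leq c$.

Since $K$ is semiample, multiplication by a general $s_0\in R_l$ preserves $o$ and $v$. So the filtrations induced on $Q=R_{k+l}/s_0R_k$ have total weights $|o|_{k+l}-|o|_k$ and $|v|_{k+l}-|v|_k$. Lift a basis of $Q$ adapted to $o$, without changing the values of $o$. This gives
$$a(|o|_{k+l}-|o|_k)-b(|v|_{k+l}-|v|_k)\leq c(k+l)\dim Q.$$
Summing over $k$, we get $a|o|_k-b|v|_k\leq \frac c8K^3k^4+O(k^3)$, which proves the claim.

The closure of the set of points $(o(s)/k-t,\,v(s)/k+t')$, with $t,t'\geq0$, is convex. By the claim it contains $(S(o),S(v))$. Thus the base ideals $\mathfrak b_k$ of $\{s\in R_k: o(s)\geq kT\}$ satisfy $v(\mathfrak b_\bullet)\leq S(v)$. By \cite{JM}, the log canonical threshold of a graded sequence is the infimum of $A(v)/v(\mathfrak b_\bullet)$ over divisorial $v$. At the generic point of $Z$ it is therefore at least $1/\gamma(Z)$. Finally, for $k$ large and divisible and $s$ general, $\mathcal J(\lambda D)=\mathcal J(\mathfrak b_\bullet^\lambda)$ on the smooth locus of $X$ for all $\lambda\in\Lambda$.
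\end{proof}

Next we study lc centres of dimension one.

\begin{lem}\label{curve} Let $C$ be a curve of geometric genus $g$ through a generic point, and let $r$ be the denominator of $\xi=K\cdot C$. Let $\Delta\sim_\bQ\lambda K$ be effective and lc at the generic point of $C$, with $C$ as an lc centre. Let $z_i\in C$ be finitely many smooth points of $X$ and $C$, let $H_i$ be smooth surface germs transversal to $C$ at $z_i$, and let $u_i\in[0,1]$. Assume that $(X,\Delta+cH_i)$ is not lc at $z_i$ for any $c>1-u_i$. Put $\lambda^*=\lambda-\sum u_i/\xi$. Then
\begin{itemize}
\item[(a)] $(1+\lambda^*)\xi\geq 2g-1-1/r$.
\end{itemize}
Call a smooth point of $X$ {\em clean} if $(X,\Delta)$ is lc there with minimal centre $C$. If $\lambda<m-1$ and all $z_i$ are clean, then moreover:
\begin{itemize}
\item[(b)] if $(m-1-\lambda^*)\xi>2$, any two clean points are separated;
\item[(c)] if $(m-1-\lambda^*)\xi>1$, $x$ is clean, and $y$ is a smooth point on a non-klt centre not containing $x$, then some section of $mK$ vanishes at $y$ but not at $x$.
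\end{itemize}
\end{lem}
\begin{proof} In (c), first make $y$ a non-lc point by adding a small divisor which misses $x$. By tie-breaking (\cite{Ka1}, \cite[8.7.1]{Ko}) we may assume that there is only one non-klt place over the generic point of $C$, and only one near each clean point under consideration. This changes $\lambda$ and the $u_i$ by arbitrarily small amounts, which is harmless.

On a log resolution $\pi:W\to X$ write $K_W+G+\Delta_W=\pi^*(K+\Delta)$, where $G$ is that place. Let $f:G\to\tilde C$ be the fibration over the normalization of $C$, and put $\Delta_G=\Delta_W|_G$. Let $B$ be the discriminant: $1-B_z$ is the log canonical threshold of $f^*z$ for $(G,\Delta_G)$ over $z$. Kawamata's theorem \cite[Theorems 1 and 2]{Ka2} says that $K_G+\Delta_G\sim_\bQ f^*(K_{\tilde C}+B+J)$ with $\deg J\geq 0$. Hence
\begin{equation}\label{degB}
\deg B\leq(1+\lambda)\xi-(2g-2).
\end{equation}
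If $0\leq c<1-B_{z_i}$, then $G$ meets no other non-klt place of $\Delta+cH_i$ over $z_i$. By connectedness this pair is lc at $z_i$. Hence $B_{z_i}\geq u_i$. At the clean points under consideration, $C$ is smooth and $B_z<1$.

Choose the Weil divisor $K$ not to contain $C$, and put $Q_k=\roundup{kK|_{\tilde C}-B}$. For every integer $k>1+\lambda$, vanishing for $K_W+\roundup{\pi^*((k-1)K-\Delta)}$ shows that
$$H^0(W,\roundup{k\pi^*K-\Delta_W})\longrightarrow H^0(G,\roundup{k\pi^*K|_G-\Delta_G})$$
is onto. The left side is contained in $H^0(X,kK)$. Its sections vanish along all the other non-klt centres in the smooth locus. The right side contains $H^0(\tilde C,Q_k)$, by the definition of $B$.

For large $k$ the divisor $Q_k$ is free, so $Q_k\leq\rounddown{kK|_{\tilde C}}$. Thus $B$ is at least the fractional part of $kK|_{\tilde C}$, which is zero at the $z_i$. Choosing $k$ with $\{k\xi\}=1-1/r$, we get $\deg B\geq 1-1/r+\sum u_i$. With (\ref{degB}) this proves (a).

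In (b) and (c), $Q_m$ agrees with $mK|_{\tilde C}$ at the clean points concerned, and
$$\deg Q_m\geq m\xi-\deg B+\sum B_{z_i}\geq 2g-2+(m-1-\lambda^*)\xi.$$
So $Q_m$ is very ample in (b) and free in (c).
\end{proof}

\begin{lem}\label{num} Let $g\geq2$, $n\in\{1,2\}$, $\xi=j/r>0$ in lowest terms, and $\lambda\in{\mathbb R}$. Suppose
\begin{equation}\label{two}
(1+\lambda)\xi\geq2g-1-1/r,\qquad (m-1-\lambda)\xi\leq n.
\end{equation}
\begin{itemize}
\item[(1)] One has $\lambda\geq m-1-\min\{n/\xi,d\}$.
\item[(2)] If $n=1$, then $\lambda\geq\frac23(m-1)$.
\item[(3)] If $\lambda\leq2\theta$, then $n=g=2$.
\end{itemize}
\end{lem}
\begin{proof} (1) Only the bound $m-1-\lambda\leq d$ needs proof. If $n=1$, then $1+\lambda\geq2(m-1-\lambda)$, so $m-1-\lambda\leq m/3<d$. Let $n=2$ and $2/\xi>d$. The first inequality in (\ref{two}) gives $1+\lambda\geq(3r-1)/j$, and we show that this is at least $m-d$.

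If $m=5r_0$, then $r\geq r_0j+1$, so $(3r-1)/j>3r_0=m-d$. Otherwise $mj_0+1=5r_0$ with $j_0\leq4$ and $d=2r_0/j_0$. Then $rj_0\geq r_0j+1$, so
$$(3r-1)j_0\geq3r_0j+3-j_0\geq(3r_0-1)j=(m-d)j_0j.$$

(2), (3) Suppose $\lambda<\frac23(m-1)$ and $g\geq n+1$. Then $(m-1)\xi<3n$ and $\lambda\xi<2n$. If $\xi<1$, then $\xi\leq1-1/r$, and (\ref{two}) gives $\lambda\xi\geq2g-2\geq2n$, which is absurd. So $\xi\geq1$, which forces $n=2$ and $m\leq6$. Now $1+\lambda\geq4/\xi\geq2(m-1-\lambda)$, so $\lambda\geq\frac23m-1$. This exceeds $2\theta$, because $(2\theta)^3$ equals $12$ for $m=5$ and $105/4$ for $m=6$.
\end{proof}

\begin{lem}\label{rigid} If a curve $C$ of geometric genus $2$ contains two unseparated generic points $x,y$, then $C\in\CC$.
\end{lem}
\begin{proof} The curve $C$ is the generic member of a family over $\Bbbk_0$ which covers $X$. Let $X'$ be a resolution over $\Bbbk_0$, and let $\mathcal N$ be the normal sheaf of $\tilde C\to X'$ modulo torsion. It is generically generated, of rank $2$ and of degree at most $2-K_{X'}\cdot C\leq1$. Three independent sections of $\mathcal N$ would give two of $\det\mathcal N$, which is impossible in genus $2$. So the family has dimension at most $2$.

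Hence $C$ is defined over an algebraically closed field $\Bbbk$ of transcendence degree at most $2$ over $\Bbbk_0$, and neither $x$ nor $y$ is a $\Bbbk$-point. The $\Bbbk$-closure of $(x,y)$ in $C\times C$ therefore dominates both factors. Being unseparated is a closed condition defined over $\Bbbk_0$, so $C\in\CC$.
\end{proof}

We turn to a surface $F\subset X$ through a generic point. Put
$$\kappa=\sqrt{K^2\cdot F},\qquad\alpha=K\cdot(K+F)\cdot F,\qquad\eta=\alpha/\kappa.$$
Let $\tilde F$ be the minimal resolution of the normalization of $F$, let $\sigma:\tilde F\to F_0$ be the contraction to the minimal model, and let $L=K|_{\tilde F}$. By adjunction,
\begin{equation}\label{adj}
(K+F)|_{\tilde F}\sim_\bQ K_{\tilde F}+(\text{an effective $\bQ$-divisor}),
\end{equation}
where the last term lies over the singular loci of $F$ and $X$.

\begin{lem}\label{eta} {\rm(1)} Either $\eta^2\geq13/9$, or there are $l\in\{0,1,2,3\}$ and $b\in\frac1{2l+1}{\mathbb Z}$ with
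$$\alpha\geq b>0,\qquad b^2\geq\tfrac{3l+1}{2l+1}\kappa^2.$$
In particular, $\alpha\geq1$ or $\eta^2\geq4/3$.

{\rm(2)} If $F$ has an isolated singularity at a generic point, then $\eta\geq2$.
\end{lem}
\begin{proof} Let $\mathcal S$ be the set of curves on $F_0$ whose strict transforms have $L$-degree zero. Since $K$ is Cartier outside a finite set, the fractional part of $\sigma_*L$ is supported on $\mathcal S$. Let $\Theta\geq0$ be supported on $\mathcal S$, with multiplicity at most $1$ at every point. Let $\tilde\Theta$ be its strict transform, and put $Q=K_{F_0}+\Theta$. Then $K_{\tilde F}+\tilde\Theta-\sigma^*Q$ is effective. So (\ref{adj}) and the Hodge index theorem give
$$\alpha\geq b:=L\cdot\sigma^*Q>0,\qquad b^2\geq\kappa^2Q^2.$$
In particular $\eta^2\geq Q^2$.

(1) We may assume $Q^2<13/9$ for every such $\Theta$. Then $K_{F_0}^2=1$. Let $\Gamma\in\mathcal S$ have $\delta=K_{F_0}\cdot\Gamma>0$. As $-\delta-2\leq\Gamma^2\leq\delta^2$, the multiplicities of $\Gamma$ are at most $\delta+2$. The choice $\Theta=\Gamma/(\delta+2)$ gives $Q^2\geq14/9$ unless $\Gamma$ is a smooth rational $(-3)$-curve. Two such curves, each with coefficient $1/3$, give $Q^2\geq5/3$. Thus $\mathcal S$ consists of $(-2)$-curves and at most one $(-3)$-curve.

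If there is no $(-3)$-curve, take $l=0$ and $\Theta=0$. Otherwise take a maximal chain $\Gamma_1,\dots,\Gamma_l$ in $\mathcal S$ starting with the $(-3)$-curve, and let
$$\Theta=\sum_{i=1}^l\frac{l+1-i}{2l+1}\Gamma_i.$$
Then $Q\cdot\Gamma_i=0$ and $Q^2=\frac{3l+1}{2l+1}$, so $l\leq3$. If another $\Gamma'\in\mathcal S$ met the chain, maximality would give $Q\cdot\Gamma'\geq\frac2{2l+1}$. Adding $\frac1{2l+1}\Gamma'$ to $\Theta$ would then give a square of at least $\frac{3l+1}{2l+1}+\frac2{(2l+1)^2}>\frac{13}9$. So in all cases $Q$ is orthogonal to $\mathcal S$, and $(2l+1)b\in{\mathbb Z}$.

(2) The singular point is algebraic over the field of definition of $F$. So $F$ is the generic member of a $\Bbbk_0$-family of dimension at least $3$. Let $\nu:F'\to X'$ be the induced map of resolutions, with $X'$ defined over $\Bbbk_0$. The characteristic map of the family gives $h^0(K_{F'}-\nu^*K_{X'})\geq3$. Let $|G|$ be the moving part of the image of this system on $F_0$. As $\nu^*K_{X'}$ is big, $0<K_{F_0}\cdot G<K_{F_0}^2$.

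Suppose $K_{F_0}^2\leq3$. Since $K_{F_0}^2\geq 2$, parity and the index theorem exclude moving curves of canonical degree $1$. So a general $G$ is irreducible, $K_{F_0}\cdot G=2$ and $K_{F_0}^2=3$. As $h^0(G)\geq3$, the even number $G^2$ is positive. This contradicts the index theorem. Hence $\eta^2\geq K_{F_0}^2\geq4$.
\end{proof}

Let $\tau=\sup\{t:K-tF\text{ is big}\}$. For rational $t\in[0,\tau)$, an {\em approximation} of $K-tF$ is an ample $\bQ$-divisor $H=\mu^*(K-tF)-\Phi$ on a resolution $\mu:X'\to X$, where $\Phi\geq0$ and the images of $\Phi$ and of the exceptional locus contain no generic point. Let $F'$ be the strict transform of $F$. By Serre vanishing, every effective $\bQ$-divisor $\bQ$-linearly equivalent to $H|_{F'}$ extends to $X'$. It therefore gives an effective $\bQ$-divisor $\bQ$-linearly equivalent to $K-tF$.

The restricted volume $a(t)=\vol_{X|F}(K-tF)$ is the supremum of the numbers $H^2\cdot F'$, and $\sqrt a$ is concave \cite{ELMNP}. Moreover $\frac d{dt}\vol(K-tF)=-3a(t)$ by \cite[Section 4]{LM}. Thus
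$$K^3=3\int_0^\tau a(t)\,dt,\qquad S(F)=\frac4{K^3}\int_0^\tau t\,a(t)\,dt.$$

\begin{lem}\label{surf} Let $F$ be a surface through a generic point $x$.
\begin{itemize}
\item[(1)] If $F$ is smooth or Du Val at $x$, of multiplicity $e$, then $K^2\cdot F>9e\,t_0^2$.
\item[(2)] If $S(F)>t_0$, then $a(t_0)>8t_0^2$.
\item[(3)] If $S(F)>t_1:=1/(2\theta)$, then $a(t_1)>2t_1^2$.
\end{itemize}
\end{lem}
\begin{proof} Every approximation satisfies $H\cdot\mu^*K\cdot F'\leq(K-tF)\cdot K\cdot F$. By the index theorem, $\sqrt{a(t)}\leq\kappa-t(\eta-\kappa)$. Hence $\sqrt a$ stays concave when extended linearly to $[-1,0]$ with value $\eta$ at $-1$. Also
\begin{equation}\label{cone}
K^3\leq\kappa^3/(\eta-\kappa)\quad\text{if }\eta>\kappa.
\end{equation}

Suppose (1) fails. Lemma \ref{eta} gives $\eta\geq2/\sqrt3$ if $e=1$ (as $\kappa\leq3/4$), and $\eta\geq2$ if $e=2$. By (\ref{cone}), $(m-1)^3K^3$ is at most
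$$\frac{27}{2/\sqrt3-3t_0}\qquad\text{or}\qquad\frac{54\sqrt2}{2-3\sqrt2\,t_0}.$$
For $m=5$, $m=6$, $m\in\{7,8\}$ and $m\geq9$, both numbers are less than $82$, $67$, $60$ and $54$ respectively. But $(m-1)^3v_m$ exceeds $85$, $76$, $66$ and $54$ respectively. This proves (1).

Put $f=\sqrt{a/2}$. Apply (\ref{bary}) to the body $\{(t,s,s')\geq0: s+s'\leq f(t)\}$, whose volume is $K^3/12$. We get $q_1=S(F)$ and
$$q_1+f(q_1)\geq q_1+q_2+q_3\geq3\sqrt[3]{K^3/54}>1/\theta.$$
Suppose (2) or (3) fails. Then $f$ is bounded above on $[-1,\tau)$ by an affine function $(1-w't)/w$, with $w>0$, whose graph passes through $(t_0,2t_0)$ or $(t_1,t_1)$ respectively. That point has first coordinate less than $q_1$ and coordinate sum at most $1/\theta$. So the slope exceeds $-1$, that is, $w'<w$. Evaluating at $-1$ and $0$, and integrating $6f^2$ when $w'>0$, we obtain
\begin{equation}\label{line}
\eta\leq\sqrt2\,\frac{1+w'}w,\qquad\alpha\leq2\,\frac{1+w'}{w^2},\qquad w'w^2<\theta^3.
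\end{equation}

In (3) we have $w'=2\theta-w$ and $w>\theta$. The last inequality forces $w>1.6\theta$. As $\theta>8/7$, we get $(1+w')/w<0.8$. Hence $\eta^2<4/3$ and $\alpha<1$, contrary to Lemma \ref{eta}.

In (2) we have $w'=m-1-2w$ and $w>(m-1)/3$. In this range $\psi(w)=(m-1-2w)w^2$ is decreasing, and $\psi(0.351m)>\theta^3$ by (\ref{theta}). So $w>0.351m$, and (\ref{line}) gives $\eta^2<13/9$ and $\alpha<4.84/m<1$. We are in the second case of Lemma \ref{eta}(1), with $l\geq1$. Thus $\eta^2\geq4/3$, and hence $w<0.3551m$.

Now $\psi(0.3551m)>\theta^3$ for $m\geq12$, by (\ref{theta}). The same holds for $m=6,7,8,9,11$: the left side exceeds $3.3$, $6.3$, $10.6$, $16$, $33$, while $\theta^3=\frac{105}{32}$, $6$, $\frac{280}{27}$, $15$, $\frac{1053}{32}$. So $m=5$ or $m=10$. Since $b<4.84/m$ has denominator $3$, $5$ or $7$, we get $b\leq6/7$ or $b\leq3/7$ respectively. As $\kappa\leq\sqrt3\,b/2$, inequality (\ref{cone}) gives $K^3<1$ or $K^3<0.07$ respectively. Both contradict $K^3>v_m$.
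\end{proof}

We fix a convention for two smooth points $x,y$ which are non-klt for a pair that is lc at one of them at least. After exchanging them if necessary, the pair is lc at $x$, with minimal centre $Z$, and one of the following holds:
\begin{itemize}
\item[(I)] $y$ lies on a non-klt centre which does not contain $x$;
\item[(II)] the pair is lc at $y$, with the same minimal centre $Z$.
\end{itemize}

\begin{prop}\label{P1} There is a curve $C\in\CC$ with $\gamma(C)>1/(3\theta)$.
\end{prop}
\begin{proof} Pick unseparated generic points $x,y$ and a rational number $p$ with $1/(3\theta)<p<\sqrt[3]{K^3/54}$. By (\ref{count}) we may apply Lemma \ref{bal} with $o=\min(\mult_x,\mult_y)$, $T=3p$ and $\Lambda=\{\frac1p,\frac2{3p}\}$. Let $D$ be the resulting divisor. Let $\lambda_0\leq1/p$ be the least number such that $\Delta_0=\lambda_0D$ is non-klt at both points, and apply the convention.

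We shall construct $\Delta\sim_\bQ\lambda K$ of type (I) or (II), with $\lambda<m-1$, $\dim Z\leq1$ and $Z\subset\Nklt(X,D/p)$. For $z=x$, and for $z=y$ in type (II), it will come with a number $u_z\leq1$ having two properties. First, for every surface $H$ through $z$, the pair $(X,\Delta+cH)$ is not lc at $z$ when $c>1-u_z$. Secondly,
\begin{equation}\label{econ}
\lambda<\ell+(m-1-\ell)\max\{u_z,0\},
\end{equation}
where $\ell=2\theta$, except that in type (I) we also allow $\ell=\frac23(m-1)$.
\medskip

{\it Case 1. The centre of $\Delta_0$ at $x$ has dimension at most $1$.} Take $\Delta=\Delta_0$ and $u_z=3p\lambda_0-2$. Then $\lambda_0<\theta(2+u_z)$, which implies (\ref{econ}).
\medskip

In the remaining cases that centre is a surface $F$, and $S(F)\geq p>t_0$. Let $z\in\{x,y\}\cap F$ be a point at which $(X,F)$ is plt; $x$ is one. Then $F$ is smooth or Du Val at $z$, of multiplicity $e\leq2$. Fix a prime divisor over $F$ with centre $z$ and log discrepancy $3-e$, and let $v_z$ be its valuation. For $\Delta=F+\Delta'$ set
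$$u_z(\Delta)=e-2+v_z(\Delta'|_F).$$
This is affine in $\Delta$, it has the first property by adjunction, and $u_z(\Delta_0)\geq3p\lambda_0-2$. Vanishing to order $k$ at $z$ on $F$ imposes $ek^2/2+O(k)$ conditions.
\medskip

{\it Case 2. $y\notin F$.} By Lemma \ref{surf}(1) there is an effective $D'\sim_\bQ K$, not containing $F$, with $v_x(D'|_F)>3t_0$. Let $\Delta=\Delta_0+sD'$, where $s$ is the first value at which the pair is not plt at $x$. It is of type (I), and $3\geq u_x+2>3\lambda t_0$. So $\lambda<m-1$, and (\ref{econ}) holds with $\ell=\frac23(m-1)$.
\medskip

{\it Case 3. $y\in F$.} Lemma \ref{surf}(2) and an approximation at $t$ slightly larger than $t_0$ give $\Delta_2=F+\Delta_2'\sim_\bQ\lambda_2K$, with $\lambda_2<m-1$ and $u_z>1$ wherever $u_z$ is defined. It satisfies the affine inequality
\begin{equation}\label{aff}
\lambda<2\theta+(m-1-2\theta)u_z.
\end{equation}
If $\lambda_0>\frac2{3p}$, so does $\Delta_0$, and we join $\Delta_0$ to $\Delta_2$ by a segment. If $\lambda_0\leq\frac2{3p}$, then $S(F)\geq\frac32p>t_1$. Lemma \ref{surf}(3) then gives $\Delta_1=F+\Delta_1'\sim_\bQ\lambda_1K$ with $\lambda_1<2\theta$ and $u_z\geq0$. In this case we join $\Delta_0$ to $\Delta_1$ and $\Delta_1$ to $\Delta_2$. On the first segment $\lambda<2\theta$, and on the second (\ref{aff}) holds.

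Thus $\lambda<m-1$ and (\ref{econ}) hold all along the path. Let $\Delta$ be its first member which is plt at neither point. It is lc at one of them. If $(X,F)$ is not plt at $y$, then $\Delta$ is lc at $x$, and $y$ lies on a non-klt centre of $(X,F)$ missing $x$; so we have type (I). Otherwise both $u_x$ and $u_y$ are defined, and we apply the convention again. This completes the construction.
\medskip

If $Z$ were a point, tie-breaking and Nadel vanishing would separate $x$ and $y$. So $Z$ is a curve $C$, and $\gamma(C)\geq p$. Let $n=1$ in type (I) and $n=2$ in type (II). Let $u$ be the sum of the $n$ numbers $\max\{u_z,0\}$, and put $\xi=K\cdot C$. By Lemma \ref{curve}, $\lambda^*=\lambda-u/\xi$ satisfies (\ref{two}). In particular $u<n$, and with (\ref{econ}) we get
$$(m-1-\ell)(1-u/n)<m-1-\lambda\leq(n-u)/\xi.$$
So $(m-1-\ell)/n<1/\xi$, and (\ref{econ}) now yields $\lambda^*<\ell$. Lemma \ref{num}(2) excludes $n=1$, and Lemma \ref{num}(3) shows that $C$ has genus $2$. By Lemma \ref{rigid}, $C\in\CC$.
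\end{proof}

Surfaces $F$ with $S(F)\geq c>0$ have $\tau\geq 3c/4$, hence bounded degree. Since $S(F)$ depends only on the numerical class of $F$, it takes finitely many values above any positive number.

\begin{prop}\label{P2} If $C\in\CC$ and $\gamma(C)>t_0$, then $\gamma(C)=S(F)$ for some surface $F\supset C$. Any such $F$ is smooth at the generic point of $C$.
\end{prop}
\begin{proof} Write $\gamma=\gamma(C)$ and $\xi=K\cdot C$. Suppose there is no such surface. Then there is a rational $\lambda_1$ with $1/\gamma<\lambda_1<m-1$ and $\lambda_1S(F)<1$ for all $F\supset C$. Fix $l$ such that $lK$ is Cartier and $\OO(lK)\otimes\mathcal I_C$ is generated at the generic point of $C$. Put
$$N_0=(1+\lambda_1+2l)\xi,\qquad\rho=27\gamma^3/K^3.$$
Fix $N>N_0$ smooth points $z_i$ of $X$ and $C$. At each of them choose coordinates whose third coordinate plane $H_i$ is transversal to $C$. Let $w_i$ be the monomial valuation with weights $(1,1,N\rho)$. By (\ref{count}), $S(\min w_i)\geq3\gamma$.

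For small $\eps>0$, choose a rescaled divisorial valuation $v$ with centre $C$, $A(v)=1$ and $S(v)>\gamma-\eps^2$. On a log resolution, give a small weight to a divisor over $z_i$ meeting the divisor of $v$. This produces a valuation $v_i\geq v$ centred at $z_i$, with $A(v_i)\leq1+\eps^2$. Consider the ideals
$$\mathfrak c_{i,t}=\sum_{a+\eps b\geq t}\{v_i\geq a\}\cap\{w_i\geq b\}\subset\OO_{X,z_i}.$$
Let $o$ be the order function of $\bigcap_i\mathfrak c_{i,t}$. Then $o\geq v+\eps\min w_i$. Any two filtrations of a vector space have a common adapted basis, so $S(o)>T:=\gamma(1+3\eps)-\eps^2$. Take $D$ from Lemma \ref{bal}, with $\Lambda=\{\lambda_1,1/(\gamma+\eps^2)\}$.

Increase $\lambda$ from $0$ to $\lambda_1$ in $\lambda D$. If necessary, then add three general members of $|\OO(lK)\otimes\mathcal I_C|$, with a common coefficient increasing from $0$ to $2/3$. Stop at the first divisor $\Delta$ which is non-klt along $C$, and let $\lambda$ be the coefficient of $D$ at that moment. Then $\lambda>1/(\gamma+\eps^2)$. All surfaces containing $C$ have coefficient less than $1$ in $\Delta$, so $C$ is an lc centre.

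By \cite[Theorem 3.11]{XZ}, for graded sequences $\mathfrak a_\bullet,\mathfrak b_\bullet$ of ideals primary to a klt point, the sequence $\sum_{i+j=k}\mathfrak a_i\cap\mathfrak b_j$ has log canonical threshold at most $\operatorname{lct}(\mathfrak a_\bullet)+\operatorname{lct}(\mathfrak b_\bullet)$. For $0\leq c<1$ this gives
$$\operatorname{lct}(X,cH_i;\mathfrak c_{i,\bullet})\leq1+\eps^2+\eps\big(2+(1-c)N\rho\big).$$
So Lemma \ref{curve} applies to $\Delta$ with $u_i=\min\{1,\delta/N\}$, where
$$\delta=\frac{\lambda T-1-2\eps-\eps^2}{\eps\rho}\geq\frac1\rho-O(\eps).$$
Part (a) gives $\sum u_i\leq N_0<N$, so $\delta\leq N_0$. Hence $\lambda\to1/\gamma$ as $\eps\to0$. In particular $\Delta=\lambda D$ for small $\eps$.

At a point $z_i$ which is not clean one may take $u_i=1$. So (a) also shows that there are at most $N_0$ such points. Using only the others, Lemma \ref{curve}(a),(b) and $C\in\CC$ show that $\lambda-(1-N_0/N)\delta/\xi$ satisfies (\ref{two}). Let $\eps\to0$ and then $N\to\infty$. We find that $1/\gamma-1/(\rho\xi)$ satisfies (\ref{two}). In particular $1/\rho<2$. With $e=\min\{2/\xi,d\}$, Lemma \ref{num}(1) gives
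$$\frac1\gamma\geq m-1-e\Big(1-\frac1{2\rho}\Big)\geq m-1-d+\frac d{2\rho}.$$
Therefore
$$1\geq\omega_1\gamma+\omega_2\gamma+\omega_3\frac{K^3}{54\gamma^2}\geq3\theta\sqrt[3]{K^3/54}>1,$$
a contradiction.

Finally, suppose $F$ is singular along $C$. Then $\ord_C\geq2\ord_F$. The condition $\ord_C\geq2kt$ lowers the volume by $o(t)$ as $t\to0$, whereas $\ord_F\geq kt$ lowers it by $3tK^2\cdot F+o(t)$. Hence $S(\ord_C)/2>S(F)$, so $S(F)\neq\gamma$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[{\bf Proof of Theorem \ref{m1}}] By Propositions \ref{P1} and \ref{P2}, $\gamma$ attains its maximum on $\CC$ at some curve $C$. Moreover
$$\gamma(C)=S(F)>1/(3\theta)>t_0$$
for a surface $F\supset C$ which is generically smooth along $C$.

Let $\Bbbk_1\supset\Bbbk_0$ be a countable algebraically closed field of definition of $F$ and $C$. From now on approximations are taken over $\Bbbk_1$. We also allow further blow-ups away from the generic point of $C$, and require that $F'$, $\Phi$ and the exceptional divisors have simple normal crossings. This does not change the supremum $a(t)$.

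Choose unseparated points $x,y\in C$ which are not $\Bbbk_1$-points. They are generic points of $X$ and smooth points of $F$ and $C$. On any $F'$, an irreducible curve through $x$ or $y$ other than $C$ is not defined over $\Bbbk_1$. It therefore moves in a family and is nef.

Let $\mathcal M$ be the set of divisors $M=(m-1)H|_{F'}$, where $H$ approximates $K-t_0F$. Since $(m-1)K-F$ is an integral divisor, we may take $M$ integral near $x$ and $y$. By Kawamata--Viehweg vanishing, sections of $K_{F'}+\roundup M$ extend to sections of $mK$. Hence:
\begin{equation}\label{nosep}
\text{no section of $K_{F'}+\roundup M$ vanishes at exactly one of $x,y$.}
\end{equation}
We shall use that $H^1(K_Y+\roundup Q)=0$ for every nef and big $\bQ$-divisor $Q$ on a nonsingular projective surface $Y$, with no condition on its support \cite{Sa}.
\medskip

\noindent{\it Step 1}. The choice of a curve $E$.

Consider the condition
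\begin{itemize}
\item[$(*)$] some $M\in\mathcal M$ is $\bQ$-linearly equivalent to $sC+D'$, where $s>1$, $D'\geq0$ does not contain $C$, and $D'$ has multiplicity at least $2-s$ at $x$ and at $y$.
\end{itemize}
If $(*)$ holds, set $E=E_1=C$ and $n=2$.

If it fails, we argue as in Reider-type theorems for $\bQ$-divisors \cite{EL,Ma}. By Lemma \ref{surf}(2), some $M_0\in\mathcal M$ has $M_0^2>8$. Take $D_0\sim_\bQ M_0$ with multiplicity greater than $2$ at $x$ and $y$. Let $c<1$ be the least number such that $cD_0$ is non-klt at both points, and apply the convention. Put $i=1$ in type (I) and $i=2$ in type (II). By (\ref{nosep}) and Nadel vanishing, the minimal centre at $x$ is a curve $E_1$. Its coefficient in $D_0$ is $1/c>1$, so $E_1\neq C$ because $(*)$ fails.

All sections of $K_{E_1}+\roundup{M_0-cD_0}|_{E_1}$ extend to $F'$. In type (I) we first pass to a log resolution over $y$, so that the extensions vanish at $y$. Counting the fractional part at $x$, and at $y$ in type (II), gives
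$$\roundup{M_0-cD_0}\cdot E_1>(1-c)M_0\cdot E_1+i(2c-1).$$
By (\ref{nosep}) the left side is at most $i$. Hence $M_0\cdot E_1<2i$.

If $y\in E_1$, set $E=E_1$ and $n=2$. If $y\notin E_1$, then $i=1$, and the index theorem gives $E_1^2=0$. So $E_1$ is a general fibre of a fibration defined over $\Bbbk_1$. Let $E_2$ be the fibre through $y$, and set $E=E_1+E_2$ and $n=1$. Thus, when $(*)$ fails,
\begin{equation}\label{reider}
E\text{ is nef},\qquad M_0^2>8,\qquad M_0\cdot E<4.
\end{equation}
In all cases $x,y\in E$ and $E\equiv\frac2nE_1$. Put $\xi=K\cdot E_1$.
\medskip

\noindent{\it Step 2}. The Okounkov body.

Take the Okounkov body of $K$ for the flag $F\supset E_1\ni z$, with $z$ very general. Let $\Omega$ be its image under $(x_1,x_2,x_3)\mapsto(x_1,nx_2/2,x_3/n)$. It has volume $K^3/12$ and contains a neighbourhood of $0$ in the orthant. By \cite[Theorem 6.4]{LM}, the corresponding body of a nef and big divisor $Q$ on $F'$ is
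$$\Omega(Q)=\overline{\{(s,u): s\geq0,\ Q-sE\text{ big},\ 0\leq2u\leq P(Q-sE)\cdot E\}}.$$
Its area is $Q^2/4$, and no component of $E$ occurs in the negative part of $Q-sE$.

For rational $t\in(0,\tau)$, the slice $x_1=t$ of $\Omega$ is the closure of the union of the bodies $\Omega(H|_{F'})$, where $H$ approximates $K-tF$. Indeed, the slice is the body of the restricted series \cite[Section 4]{LM}; sections on $F'$ of high multiples of $H$ extend; and the moving part of each $|k(K-tF)|$, divided by $k$, is a limit of approximations. Likewise the slice $x_1=0$ contains $\Omega(L)$, where $L$ now denotes the pull-back of $K$ to $F'$.

Let $h(t)$ be twice the height of $\Omega$ over $(t,t)$, and put
$$\lambda(t)=\frac1t\Big(1-\frac{h(t)}{K\cdot E}\Big).$$
Since $\Omega$ is convex and contains $(0,0,K\cdot E/2)$, the function $\lambda(t)$ is nondecreasing.
\medskip

\noindent{\it Step 3}. If $t>t_0$ is rational and $(t,t)$ is interior to the projection of $\Omega$, then $\lambda(t)$ satisfies (\ref{two}), with $g$ the geometric genus of $E_1$.

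Take an approximation $H$ of $K-tF$ for which $Q=P(H|_{F'}-tE)$ is big and $Q\cdot E$ is close to $h(t)$. Write $Q$ as the sum of a general ample $\bQ$-divisor with small coefficients and a small effective divisor not containing $E_1$. Adding back $tE$ and the negative part, and extending to $X$, we obtain $D\sim_\bQ K-tF$. By inversion of adjunction, $E_1$ is an lc centre of $F+D/t\sim_\bQ K/t$. Apply Lemma \ref{curve}(a) at the points where the ample part meets $E_1$. There $\sum u_i$ is close to $Q\cdot E_1/t$. In the limit we obtain the first inequality of (\ref{two}).

For the second, it suffices by monotonicity to prove $h(t_0)\leq2t_0$. Otherwise some $M\in\mathcal M$ has a Zariski decomposition $M-E=Q+N$ with $Q$ big and $Q\cdot E>2$. The only possible component of $N$ through $x$ or $y$ is $C$, and it can occur only if $E\neq C$. Its coefficient is less than $1$, since otherwise $M-E-C$ would be big and $(*)$ would hold. So $\roundup{M-N}\leq\roundup M$, with equality near $x$ and $y$.

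By vanishing, $K_{F'}+\roundup{M-N}$ restricts onto the complete system of $K_E+\roundup Q|_E$. Here $\roundup Q$ has degree at least $3$ on $E$ if $n=2$, and at least $2$ on each component if $n=1$. So this system separates $x$ and $y$, contrary to (\ref{nosep}).
\medskip

\noindent{\it Step 4}. Let $q$ be $4/3$ times the barycentre of $\Omega$. Then $q_1=S(F)$, and we claim that $q_2\leq q_1$.

Suppose $q_2>q_1$. We first show that $E\in\CC$. We may assume $E\neq C$, so $E$ is nef. Then $P(Q-sE)\cdot E$ is nonincreasing in $s$, and (\ref{bary}) gives
$$h(q_1)\geq2q_3\geq K\cdot E/3.$$
For rational $t$ slightly less than $q_1$ we get $\lambda(t)\leq\frac2{3t}<2\theta$. By Step 3 and Lemma \ref{num}(3), $E$ is an irreducible curve of genus $2$. So $E\in\CC$ by Lemma \ref{rigid}.

Choose regular parameters of $\OO_{X,E}$, the first defining $F$. Let $v_\eps$ be the monomial valuation with weights $(1,\eps)$, where $\eps>0$ is rational. A section with valuation vector $(\nu_1,\nu_2,\nu_3)$ has $v_\eps\geq\nu_1$, and $v_\eps=\nu_1+\eps\nu_2$ once $\eps$ is small enough. We can choose finitely many sections whose products account asymptotically for all but an arbitrarily small fraction of the valuation vectors. Sections with distinct vectors are independent. Hence, for any $\delta>0$ and all small $\eps$,
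$$\gamma(E)\geq\frac{S(v_\eps)}{1+\eps}\geq\frac{q_1+\eps(q_2-\delta)}{1+\eps}.$$
So $\gamma(E)>q_1=\gamma(C)$, contrary to the choice of $C$.
\medskip

\noindent{\it Step 5}. Adjunction supplies one more point.

Each component of $E$ has geometric genus at least $2$, so its image on $F_0$ has positive canonical degree. If $\sigma^*K_{F_0}\cdot E\geq2$, then $p_0:=(0,1)$ belongs to $\Omega(\sigma^*K_{F_0})$. If $\sigma^*K_{F_0}\cdot E=1$, adjunction and the index theorem give $\sigma_*E\equiv K_{F_0}$, and then $p_0:=(1,0)$ belongs to it.

Let $\hat\Omega$ be the convex hull of $\Omega$ and $(-1,p_0)$. For an approximation $H$ of $K-tF$, formula (\ref{adj}) gives
$$(1+t)L\sim_\bQ H|_{F'}+t\sigma^*K_{F_0}+(\text{an effective divisor missing }z).$$
So $\Omega(H|_{F'})+tp_0\subset(1+t)\Omega(L)$. In other words, a segment from $(-1,p_0)$ to a point of $\Omega$ crosses $x_1=0$ inside $\Omega$. Hence $\hat\Omega\cap\{x_1\geq0\}=\Omega$.
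\medskip

\noindent{\it Step 6}. A supporting plane.

Consider the segment
$$\Sigma=\{(t,t,u):(m-1-d)t+du=1,\ 0\leq u\leq t\}.$$
It misses the interior of $\hat\Omega$. Otherwise it contains an interior point of $\Omega$ with $t>t_0$ rational, and $h(t)>2u$. Put $e=\min\{2/(K\cdot E),d\}$. Step 3 and Lemma \ref{num}(1) give the contradiction
$$1=t\lambda(t)+\frac{h(t)}{K\cdot E}>(m-1)t-e(t-u)\geq(m-1)t-d(t-u)=1.$$

Small positive multiples of $(1,1,1)$ are interior to $\Omega$. So there is $w\in{\mathbb R}^3$ with $w\cdot p\leq1$ on $\hat\Omega$ and $w\cdot p\geq1$ on $\Sigma$. The ends of $\Sigma$ give
\begin{equation}\label{sums}
w_1+w_2+w_3\geq m-1,\qquad w_1+w_2\geq m-1-d=\omega_1+\omega_2.
\end{equation}
Consequently, whenever $t_0(1,s,u)\in\Omega$,
\begin{equation}\label{slice}
w_2s+w_3u\leq w_2+w_3.
\end{equation}
Taking $s=u=0$ shows that $w_2+w_3\geq0$.

We claim that $w_2\leq w_3$. Suppose $(*)$ holds. The negative part of $D'$ misses $x$ and $y$, so $P(M-sC)\cdot C\geq2(2-s)$. Hence $\Omega(M)$ contains $(s',2-s')$ for $s'=\min\{s,2\}>1$, and (\ref{slice}) proves the claim.

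Suppose $(*)$ fails and $w_2>w_3$. Then $w_2>0$ and $|w_3|\leq w_2$. By (\ref{reider}) and (\ref{slice}), $\Omega(M_0)$ lies in the region
$$0\leq u\leq2,\qquad0\leq s\leq1+\frac{w_3}{w_2}(1-u).$$
This region has area $2$, while $\Omega(M_0)$ has area $M_0^2/4>2$. So the claim holds in this case too.

The point $(-1,p_0)$ gives $w_2\leq1+w_1$ or $w_3\leq1+w_1$. By the claim, the former holds in any case. With (\ref{sums}) we conclude that
\begin{equation}\label{first}
w_1\geq\omega_1.
\end{equation}

\noindent{\it Step 7}. The volume.

By (\ref{bary}) and Step 4,
$$w\cdot q\leq1,\qquad K^3\leq54q_1q_2q_3,\qquad q_1\geq q_2.$$
If $q_3>q_2$, replace both by their mean. This preserves the first two inequalities, because $w_2\leq w_3$. The mean is at most $q_1$, since otherwise $w\cdot q\geq(m-1)q_1>1$. So we may assume $q_1\geq q_2\geq q_3$. Then (\ref{sums}) and (\ref{first}) give
\begin{align*}
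1&\geq w_1(q_1-q_2)+(w_1+w_2)(q_2-q_3)+(w_1+w_2+w_3)q_3\\
&\geq\omega_1q_1+\omega_2q_2+\omega_3q_3\ \geq\ 3\theta\sqrt[3]{K^3/54}.
\end{align*}
Thus $K^3\leq2/\theta^3=v_m$. This is the required contradiction.
\end{proof}

It remains to exhibit the examples. Two of them are in Iano-Fletcher's list \cite{IF}; see also \cite[Section 5]{CD} for 3-folds with non-birational $\varphi_5$. We claim no novelty for the hypersurfaces themselves.

\begin{proof}[{\bf Proof of Theorem \ref{m2}}] Take general hypersurfaces $X$ as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c}
m&X&K_X&K_X^3\\ \hline
5&X_{22}\subset\bP(1,1,3,4,11)&\OO(2)&4/3\\
6&X_{26}\subset\bP(1,2,3,5,13)&\OO(2)&8/15\\
7&X_{16}\subset\bP(1,1,2,3,8)&\OO(1)&1/3\\
8&X_{50}\subset\bP(1,4,7,10,25)&\OO(3)&27/140\\
10&X_{22}\subset\bP(1,2,3,4,11)&\OO(1)&1/12
\end{array}$$
Each has an equation $x_4^2=f(x_0,\dots,x_3)$, and the degree of $mK_X$ is less than the weight of $x_4$. So $\varphi_m$ factors through a double cover. It suffices to check that $X$ has canonical singularities, for then a resolution has the same pluricanonical systems.

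The third and fifth are terminal by \cite{IF}. The second and fourth are quasi-smooth. The singularities of $X_{26}$ are of types $\frac13(1,2,1)$ and $\frac15(2,3,3)$. Those of $X_{50}$ are of types $\frac12(1,1,1)$, $\frac14(1,3,1)$, $\frac15(1,4,2)$ and $\frac17(4,3,4)$. All of these are terminal.

The first has one point of type $\frac13(1,1,2)$ and one further singular point. The latter is the quotient of an ordinary double point by $\mu_4$, acting with weights $(1,1,3,3)$. Blow up the double point. The element of order $2$ then acts as a reflection along the exceptional quadric, so the image of the quadric has log discrepancy $2/2=1$. The quotient of the blow-up has only four singular points, all of type $\frac12(1,1,1)$. Hence this singularity is canonical.
\end{proof}

The first value of $m$ left undecided suggests the following:
\medskip

\noindent{\bf Open Problem.} {\em Is $\varphi_6$ birational for every nonsingular projective 3-fold $V$ with $\vol(V)>8/15$?}

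\end{document}
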